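\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Ls}{{\mathcal L}^*}
\newcommand{\PA}{{\rm PA}}
\newcommand{\ee}{\prec_e}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\title{Order Types of Real Closures of $\omega_1$-like Models of {\rm PA}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marker, Schmerl and Steinhorn proved that a countable recursively saturated
model of Peano Arithmetic has $2^{\aleph_1}$ $\omega_1$-like recursively
saturated elementary end extensions with pairwise non-isomorphic real
closures. We give a simpler proof, which also shows that none of the real
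closures embeds in another as a linear order.
\end{abstract}

A model $\M$ of Peano Arithmetic (PA) determines two ordered fields: its field
of fractions $Q(\M)$, and the real closure $R(\M)$ of $Q(\M)$. We call $\M$
{\em $\omega_1$-like} if it has cardinality $\aleph_1$ and each of its elements
has only countably many predecessors.

D'Aquino, Knight and Starchenko \cite{DKS} found that for countable nonstandard
$\M$ the isomorphism type of $R(\M)$ depends only on the standard system of
$\M$. Marker, Schmerl and Steinhorn \cite[Theorem~4.1]{MSS} proved that the
situation for $\omega_1$-like models is very different. Every countable
recursively saturated model of PA has $2^{\aleph_1}$ $\omega_1$-like
recursively saturated elementary end extensions, no two of which have
isomorphic real closures.

Their models are unions of chains $(\M_\alpha:\alpha<\omega_1)$ in which a
stationary set decides which steps are conservative. The difficulty is to
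recover this set from the field, which does not come equipped with its
arithmetic. To do so they show that the models are rather classless, so that
the points of the Scott completion are exactly the definable cuts. They then
extend a supposed isomorphism to the completions, use the fact that these are
real closed together with a lemma on realizing types, and compare filtrations
along six closed unbounded sets.

All of this can be omitted if the nonconservative steps are chosen with a
little more care. At a limit stage $\delta$ we add a fraction $x$ such that
there is a greatest element of $Q(\M_\alpha)$ below $x$ for each
$\alpha<\delta$, but no greatest element of $Q(\M_\delta)$ below $x$. This is a
property of the ordering alone. A definable cut cannot behave in this way,
because having no greatest element passes down to any elementary submodel
containing the parameters. At a conservative stage, however, all the cuts that
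are realized are definable.

In \S\ref{cuts} we record the standard facts about definable cuts that we need,
in \S\ref{ladders} we construct $x$, and in \S\ref{orders} we prove the theorem.
We quote four classical results: quantifier elimination for real closed fields,
the conservative form of the MacDowell--Specker theorem, Ulam's splitting of
stationary sets, and the resplendence of countable recursively saturated
models. The existence of nonconservative extensions, which is quoted in
\cite{MSS}, is not assumed here.

The use of chains governed by stationary sets, the counting argument, and the
use of a satisfaction class to preserve recursive saturation are all taken from
\cite{MSS}. Distinguishing linear orders by $\omega$-sequences attached to a
stationary set goes back to Baumgartner \cite{B}, and Ishiu and Moore \cite{IM}
studied invariants of this kind by means of elementary submodels. In
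\S\ref{ladders} we combine the usual way of end extending a countable model
(see \cite{KM} and \cite[Chapter~2]{KS}) with a category argument in the style
of arithmetic forcing \cite{F}. Related constructions appear in Kossak
\cite{K}, on coding cofinal $\omega$-sequences in end extensions, and in Fuchs,
Gitman and Hamkins \cite{FGH}, where Cohen generic classes and $\diamondsuit$
yield pairwise non-embeddable $\omega_1$-like models of set theory.

Our conventions are as follows. The language $\Ls$ is any finite language
containing that of arithmetic, and $\PA^*$ is PA with induction for all
$\Ls$-formulas. ``Definable'' means definable in $\Ls$ with parameters. We write
$\M\ee\N$ when $\N$ is a {\em proper} elementary end extension of $\M$. A
{\em chain} is a sequence of countable models $\M_\alpha\models\PA^*$, with
unions taken at limit ordinals, such that $\M_\alpha\ee\M_\beta$ for
$\alpha<\beta$.

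We code each fraction, in lowest terms, by a single element of the model. The
ordered field $Q(\M)$ is then definable in $\M$ without parameters, and
$Q(\M)=Q(\N)\cap\M$ whenever $\M\prec\N$. Fractions are always compared in the
field ordering. An {\em interval} of $Q(\M)$ is a set $(a,b)$ with $a<b$ in
$Q(\M)$.

\section{Definable Cuts}\label{cuts}

The first lemma is all that we use about real closures. Its second part is a
form of Shepherdson's theorem on integer parts \cite{S}.

\begin{Lemma}\label{rc}
Let $\N\models\PA^*$.

{\rm (i)} For each $y\in R(\N)$, the set $\{s\in Q(\N):s<y\}$ is definable in
$\N$.

{\rm (ii)} $Q(\N)$ is dense in $R(\N)$.
\end{Lemma}

\begin{proof}
(i) For some $k$, the element $y$ is the $k$th smallest root of a nonzero
polynomial over $Q(\N)$. By quantifier elimination, $v<y$ is therefore
equivalent in $R(\N)$ to a quantifier-free formula with parameters from
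$Q(\N)$. This formula can be evaluated in $Q(\N)$.

(ii) The roots of a polynomial are bounded in terms of its coefficients, so $\N$
is cofinal in $R(\N)$. Let $y<z$ in $R(\N)$. Translating by an element of $\N$,
we may assume that $y>0$. Take $d\in\N$ with $d>1/(z-y)$. By (i) there is a
least $m\in\N$ with $m/d\ge z$, and then $y<(m-1)/d<z$.
\end{proof}

An extension $\M\ee\N$ is {\em conservative} if every definable subset of $\N$
meets $\M$ in a definable subset of $\M$.

\begin{Theorem}[MacDowell--Specker \cite{MS}, Phillips \cite{P}]\label{ms}
Every countable model of $\PA^*$ has a countable conservative proper elementary
end extension.
\end{Theorem}

For a proof in the setting of $\PA^*$, see \cite[Theorem~2.2.8]{KS}.

\begin{Lemma}\label{persist}
If $\M\ee\M'\ee\N$ are models of $\PA^*$ and $\M'$ is conservative over $\M$,
then so is $\N$.
\end{Lemma}

\begin{proof}
Let $B\subseteq\N$ be definable and take $c\in\M'\setminus\M$. The set
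$\{b\in B:b<c\}$ is coded in binary by some $e<2^c$, and $e\in\M'$ because
$2^c\in\M'$. Hence $B\cap\M$ is the intersection of $\M$ with a definable subset
of $\M'$.
\end{proof}

\section{Ladder Points}\label{ladders}

Let $\delta$ be a countable limit ordinal, let $(\M_\alpha:\alpha\le\delta)$ be
a chain, and let $\M_\delta\prec\N$. We call $x\in Q(\N)$ a {\em ladder point}
over the chain if the set
$$I=\{q\in Q(\M_\delta):q<x\}$$
has no greatest element, while $I\cap Q(\M_\alpha)$ has a greatest element for
every $\alpha<\delta$. In this section we prove

\begin{Proposition}\label{ladder}
For every such chain there is a countable $\N$ such that $\M_\delta\ee\N$ and
$Q(\N)$ contains a ladder point over the chain.
\end{Proposition}

We need a pigeonhole principle for dense sets.

\begin{Lemma}\label{dense}
Let $\M\models\PA^*$, let $D$ be a definable dense subset of an interval $U$ of
$Q(\M)$, and let $f:Q(\M)\to\M$ be a definable function with bounded range.
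There are an interval $V\subseteq U$ and $i\in\M$ such that
$\{u\in D\cap V:f(u)=i\}$ is dense in $V$.
\end{Lemma}

\begin{proof}
Consider those $i\in\M$ such that $f\le i$ on $D\cap V$ for some interval
$V\subseteq U$. They form a nonempty definable set. Take the least such $i$ and
a corresponding $V$. If $W\subseteq V$ is an interval, then $D\cap W$ is
nonempty, and by minimality we cannot have $f<i$ throughout $D\cap W$. So $f$
takes the value $i$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ladder}]
Put $\M=\M_\delta$ and list the definable functions $Q(\M)\to\M$ with bounded
range as $f_0,f_1,\dots$. We choose ordinals $\alpha_0<\alpha_1<\cdots$ below
$\delta$ and subsets $D_0\supseteq D_1\supseteq\cdots$ of $Q(\M)$. Each $D_n$
will be definable with parameters from $\M_{\alpha_n}$, and will be a dense
subset of an interval $(a_n,b_n)$ with $a_n,b_n\in Q(\M_{\alpha_n})$. Start with
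$\alpha_0=0$ and $D_0=(a_0,b_0)=(0,1)$.

Given $\alpha_n$ and $D_n$, take $\beta_n$ with $\alpha_n\le\beta_n<\delta$ such
that $f_n$ is definable with parameters from $\M_{\beta_n}$. Put
$\alpha_{n+1}=\beta_n+1$ and pick
$d_n\in\M_{\alpha_{n+1}}\setminus\M_{\beta_n}$. Since $d_n>\M_{\beta_n}$,
\begin{equation}\label{small}
2/d_n\ \mbox{ is less than every positive element of }Q(\M_{\beta_n}).
\end{equation}
In particular, $U=(a_n+1/d_n,\ a_n+2/d_n)$ is contained in $(a_n,b_n)$.
Lemma~\ref{dense}, applied to $D_n\cap U$ and $f_n$, gives an interval
$V=(a_{n+1},b_{n+1})\subseteq U$ and $i_n\in\M$ such that
$$D_{n+1}=\{u\in D_n\cap V:f_n(u)=i_n\}$$
is dense in $V$. As $\M_{\alpha_{n+1}}\prec\M$, we can take $a_{n+1}$, $b_{n+1}$
and $i_n$ in $\M_{\alpha_{n+1}}$. This completes the recursion. Note that
$a_n<a_{n+1}$. Note also that the $\alpha_n$ are cofinal in $\delta$: every
constant function is listed, so every element of $\M$ is one of the $i_n$.

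By compactness, some $x$ in an elementary extension of $\M$ satisfies the
formulas defining all the $D_n$. Let $\N$ be the Skolem hull of $\M\cup\{x\}$.
This is a countable elementary extension of $\M$, and its elements have the form
$f(x)$ with $f:Q(\M)\to\M$ definable. If $f(x)\le m\in\M$, then $\min(f,m)$ is
some $f_n$, and $f(x)=f_n(x)=i_n\in\M$. Thus $\M$ is an initial segment of $\N$.

Let $\alpha<\delta$, and choose $n$ with $\alpha_n\le\alpha\le\beta_n$. We have
$a_n\in Q(\M_\alpha)$ and $a_n<x<a_n+2/d_n$. By (\ref{small}), $a_n$ is the
greatest element of $Q(\M_\alpha)$ below $x$. Since the $a_n$ are strictly
increasing, there is no greatest element of $Q(\M)$ below $x$. So $x$ is a
ladder point. Finally, a ladder point cannot lie in any $Q(\M_\alpha)$ with
$\alpha<\delta$, as these fields are densely ordered. Hence $\N\ne\M$.
\end{proof}

\section{Order Types of Real Closures}\label{orders}

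We can now prove the theorem of Marker, Schmerl and Steinhorn, in the following
stronger form.

\begin{Theorem}\label{main}
Every countable recursively saturated $\M_0\models\PA$ has a family of
$2^{\aleph_1}$ $\omega_1$-like recursively saturated elementary end extensions
such that, for distinct members $\M$ and $\N$, there is no strictly increasing
map from $Q(\M)$ into $R(\N)$. In particular, their real closures are pairwise
non-isomorphic.
\end{Theorem}

The last assertion follows because an isomorphism of real closed fields
preserves the ordering.

\begin{Remark}
{\rm These models all have the standard system of $\M_0$, so by a theorem of
Harnik \cite{H} their ordered additive groups are isomorphic. Nevertheless the
orderings of their fraction fields are pairwise incomparable under embedding.}
\end{Remark}

\subsection*{The chains}

Let $\M_0$ be any countable model of $\PA^*$ and let $X$ be a set of countable
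limit ordinals. Form a chain $(\M_\alpha(X):\alpha<\omega_1)$ beginning with
$\M_0$ in which:
\begin{itemize}
\item[(i)] if $\delta\in X$, then $Q(\M_{\delta+1}(X))$ contains a ladder point
over the chain $(\M_\alpha(X):\alpha\le\delta)$;
\item[(ii)] if $\delta\notin X$, then $\M_{\delta+1}(X)$ is conservative over
$\M_\delta(X)$.
\end{itemize}
Proposition~\ref{ladder} and Theorem~\ref{ms} supply the successor steps. The
union $\M(X)$ of the chain is an $\omega_1$-like elementary end extension of
$\M_0$.

\begin{Lemma}\label{noembed}
If $X$ and $Y$ are sets of countable limit ordinals and $X\setminus Y$ is
stationary, then there is no strictly increasing map from $Q(\M(X))$ into
$R(\M(Y))$.
\end{Lemma}

\begin{proof}
Write $\M,\M_\alpha$ for $\M(X),\M_\alpha(X)$, and $\N,\N_\alpha$ for
$\M(Y),\M_\alpha(Y)$. Suppose that $\sigma:Q(\M)\to R(\N)$ is strictly
increasing. Let $\A$ be the two-sorted structure consisting of the
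$\Ls$-structures $\M$ and $\N$ together with the relation
$$P=\{(q,s)\in Q(\M)\times Q(\N):\sigma(q)<s\},$$
and let $\A_\alpha$ be its substructure with sorts $\M_\alpha$ and $\N_\alpha$.
The set $C=\{\alpha<\omega_1:\A_\alpha\prec\A\}$ is closed and unbounded, so it
has a limit point $\delta\in X\setminus Y$. Let $x$ be the ladder point given by
(i), and put
$$I=\{q\in Q(\M_\delta):q<x\},\qquad J=\{s\in Q(\N_\delta):s<\sigma(x)\}.$$
Since $\delta\notin Y$, Lemmas~\ref{rc}(i) and~\ref{persist} show that $J$ is
definable in $\N_\delta$.

We claim that
$$I=\{q\in Q(\M_\delta):P(q,s)\mbox{ for some }s\in J\}.$$
If $P(q,s)$ and $s\in J$, then $\sigma(q)<s<\sigma(x)$, so $q<x$. Conversely,
let $q\in I$ and take $q'\in I$ with $q<q'$. By Lemma~\ref{rc}(ii) some
$s\in Q(\N)$ satisfies $P(q,s)\wedge\neg P(q',s)$. As $\A_\delta\prec\A$, there
is such an $s$ in $Q(\N_\delta)$. Then $s\le\sigma(q')<\sigma(x)$, so $s\in J$.
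This proves the claim.

Thus $I$ is definable in $\A_\delta$. The parameters lie in $\A_\alpha$ for some
$\alpha\in C$ below $\delta$, and $\A_\alpha\prec\A_\delta$. Since $I$ has no
greatest element, neither does $I\cap Q(\M_\alpha)$. This contradicts the choice
of $x$.
\end{proof}

\begin{Corollary}\label{many}
Every countable model of $\PA^*$ has a family of $2^{\aleph_1}$ $\omega_1$-like
elementary end extensions such that, for distinct members $\M$ and $\N$, there
is no strictly increasing map from $Q(\M)$ into $R(\N)$.
\end{Corollary}

\begin{proof}
By Ulam's theorem (see \cite[Chapter~8]{J}) there are pairwise disjoint
stationary sets $E_{\xi,i}$ of countable limit ordinals, for $\xi<\omega_1$ and
$i<2$. For $h:\omega_1\to 2$ put $X_h=\bigcup_{\xi<\omega_1}E_{\xi,h(\xi)}$. If
$h(\xi)\ne h'(\xi)$, then $X_h\setminus X_{h'}$ contains $E_{\xi,h(\xi)}$. By
Lemma~\ref{noembed}, the models $\M(X_h)$ are as required.
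\end{proof}

\subsection*{Recursively saturated models}

It remains to choose $\Ls$. We use the theorem of Barwise and Schlipf \cite{BS}
that a countable recursively saturated structure in a finite language is
resplendent: it can be expanded to a model of any recursive theory, in a larger
finite language, that is consistent with its complete theory. The next lemma is
the standard application to partial satisfaction classes (compare
\cite[Proposition~1.9.4]{KS}), and we include its proof.

\begin{Lemma}\label{sat}
Every countable recursively saturated $\M_0\models\PA$ has an expansion
$(\M_0,S)\models\PA^*$ such that $\N$ is recursively saturated whenever
$(\M_0,S)\prec(\N,S')$.
\end{Lemma}

\begin{proof}
Let $S$ be a ternary relation symbol. Let $T$ consist of $\PA^*$ and the
sentences
$$\forall v\,\forall w\,\bigl(S(\gn{\phi},v,w)\leftrightarrow\phi(v,w)\bigr),$$
where $\phi(v,w)$ ranges over formulas in the language of arithmetic. Then $T$
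is recursive, and each finite subset of $T$ holds in $\M_0$ when $S$ is
interpreted as a suitable definable relation. By resplendence, $\M_0$ has an
expansion $(\M_0,S)\models T$.

Suppose $(\M_0,S)\prec(\N,S')$. Then $\N$ is nonstandard, since $\M_0$ is. Let
$\{\phi_n(v,a):n<\omega\}$ be a recursively enumerated set of formulas in the
language of arithmetic that is finitely satisfiable in $\N$; by pairing, one
parameter $a$ suffices. Take a function $g$, definable in $\N$, with
$g(n)=\gn{\phi_n}$ for all standard $n$. The formula
$\exists v\,\forall i<n\ S'(g(i),v,a)$ holds for every standard $n$, and so by
overspill it holds for some nonstandard $n$. A witness $v$ for this $n$
satisfies every $\phi_i(v,a)$ with $i<\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Corollary~\ref{many} to the expansion $(\M_0,S)$ of Lemma~\ref{sat}, and
take reducts to the language of arithmetic. The reducts are recursively
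saturated $\omega_1$-like elementary end extensions of $\M_0$, and forgetting
$S$ does not change their fraction fields or real closures.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. Barwise and J. Schlipf, An introduction to recursively saturated
and resplendent models, {\em J. Symbolic Logic} 41 (1976), 531--536.

\bibitem{B} J. E. Baumgartner, A new class of order types, {\em Ann. Math.
Logic} 9 (1976), 187--222.

\bibitem{DKS} P. D'Aquino, J. F. Knight and S. Starchenko, Real closed fields
and models of Peano arithmetic, {\em J. Symbolic Logic} 75 (2010), 1--11.

\bibitem{F} S. Feferman, Some applications of the notions of forcing and generic
sets, {\em Fund. Math.} 56 (1965), 325--345.

\bibitem{FGH} G. Fuchs, V. Gitman and J. D. Hamkins, Incomparable
$\omega_1$-like models of set theory, arXiv:1501.01022.

\bibitem{H} V. Harnik, $\omega_1$-like recursively saturated models of
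Presburger's arithmetic, {\em J. Symbolic Logic} 51 (1986), 421--429.

\bibitem{IM} T. Ishiu and J. T. Moore, Minimality of non-$\sigma$-scattered
orders, {\em Fund. Math.} 205 (2009), 29--44.

\bibitem{J} T. Jech, {\em Set Theory}, third edition, Springer, 2003.

\bibitem{KM} H. J. Keisler and M. Morley, Elementary extensions of models of set
theory, {\em Israel J. Math.} 6 (1968), 49--65.

\bibitem{K} R. Kossak, Models with the $\omega$-property, {\em J. Symbolic
Logic} 54 (1989), 177--189.

\bibitem{KS} R. Kossak and J. H. Schmerl, {\em The Structure of Models of Peano
Arithmetic}, Oxford University Press, 2006.

\bibitem{MS} R. MacDowell and E. Specker, Modelle der Arithmetik, in
{\em Infinitistic Methods}, Pergamon, 1961, 257--263.

\bibitem{MSS} D. Marker, J. H. Schmerl and C. Steinhorn, Uncountable real closed
fields with PA integer parts, {\em J. Symbolic Logic} 80 (2015), 490--502.
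Numbering follows arXiv:1205.5156.

\bibitem{P} R. G. Phillips, Omitting types in arithmetic and conservative
extensions, in {\em Victoria Symposium on Nonstandard Analysis}, Lecture Notes
in Math. 369, Springer, 1974, 195--202.

\bibitem{S} J. C. Shepherdson, A non-standard model for a free variable fragment
of number theory, {\em Bull. Acad. Polon. Sci.} 12 (1964), 79--86.

\end{thebibliography}

\end{document}
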